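\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MIA}{\mathcal{MIA}}
\newcommand{\lhe}{\operatorname{lhe}}
\newcommand{\rhe}{\operatorname{rhe}}
\newcommand{\NBT}{\operatorname{NBT}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bg}{\overline{\gamma}}
\newcommand{\hw}{\widehat{w}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{defns}[defn]{Definitions}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Unimodal generalized pseudo-Anosov maps without train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of de Carvalho and Hall which associates a quasiconformal generalized pseudo-Anosov map of the Riemann sphere to each post-critically finite tent map of slope greater than $\sqrt2$, and describes its orbit of $1$-pronged singularities. The surface is uniformized before its singularities are examined, so that train tracks, Moore's theorem and the case-by-case construction of annuli are all avoided. One clause of the original statement is shown to have exceptions, and these are determined.
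\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A pseudo-Anosov homeomorphism can be assembled from finitely many Euclidean rectangles, which it stretches horizontally and compresses vertically. If the sides of the rectangles are allowed to be glued in infinitely many pieces, the result may be a \emph{generalized} pseudo-Anosov map \cite{dC}, whose singularities accumulate on a finite set. It is then no longer evident that the glued space is a surface, or that its complex structure extends over the accumulation points.

In \cite{dCH1}, de Carvalho and Hall settled these questions for the rectangles associated to a post-critically finite unimodal map with irreducible and aperiodic transition matrix. Their main results, Theorems 19 and 20, say that the rectangles form a complex sphere; that the induced homeomorphism is generalized pseudo-Anosov; and that it has a single orbit of $1$-pronged singularities, whose behaviour is governed by the \emph{height} introduced in \cite{Ha}. The proof lists the possible infinite train tracks, applies Moore's theorem twice, and builds annuli around each type of accumulation point. Boyland, de Carvalho and Hall later obtained the same maps as quotients of inverse limits \cite{BdCH1}, as part of a much larger theory (see also \cite{BdCH2}). There are also general criteria for a polygon with infinitely many side pairings to be a complex sphere \cite{dCH2,dCH3}, which can be applied once the pairings are known.

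This paper proves both theorems without ever working out the pairing of the vertical sides. There are three steps.
\begin{enumerate}[a)]
\item Gluing only open segments gives a flat surface $X$ with an affine automorphism. The automorphism pushes any compact set off the vertical sides, and the horizontal pairing is unlinked. Hence $X$ is planar, and embeds in the Riemann sphere by Koebe's theorem.
\item One area estimate, the same for every kneading sequence, shows that the complement of $X$ is totally disconnected. This yields the topology and the complex structure together.
\item An integrable quadratic differential can only fail to be meromorphic at an isolated point if poles accumulate there. It is therefore enough to locate the poles, and these are found among the preimages of one point under a circle map.
\end{enumerate}
The explicit lists of train tracks in \cite{dCH1} are not needed, and are not rederived.

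One correction is necessary. According to Theorem 19 of \cite{dCH1}, the $1$-pronged orbit is homoclinic only when the kneading sequence is an endpoint of its height interval. In fact it is homoclinic exactly when \emph{some shift} of the kneading sequence is the left hand endpoint. This includes both endpoints, but also certain strictly preperiodic sequences between them (Example~\ref{ex:exception}). For all other sequences, and in particular for all periodic ones, Theorem~\ref{thm:prongs} below gives the original trichotomy.

Several ingredients are borrowed. The rectangles and the outside circle map are from \cite{dCH1}, and Lemma~\ref{lem:outside} is the part of Theorem 6 of that paper which is needed here, with a different proof. Gluing rectangles along iterated images of cuts is the method of Baik, Rafiqi and Wu \cite{BRW} and of Hillen, Loving and Wu \cite{HLW}, who trace it to Thurston. The role of unlinked pairings is emphasized in \cite{dCH2}. The use of a divergent series to show that an end is a puncture appears in \cite{dC,dCH1,dCH2}.

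Section~\ref{sec:tent} recalls tent maps and height, and Section~\ref{sec:outside} treats the outside map. The flat surface is constructed in Section~\ref{sec:flat} and completed to a sphere in Section~\ref{sec:complex}, where the first main result, Theorem~\ref{thm:sphere}, is proved. The second, Theorem~\ref{thm:prongs}, is the subject of Section~\ref{sec:prongs}.

\subsection{Definitions and notation}\label{sec:defs}

Write $\T=\R/\Z$, and $\|t\|$ for the distance from $t$ to $\Z$. The point $t\in\T$ is said to lie \emph{over} $\|t\|$. The shift on one-sided sequences is denoted $\sigma$.

A surface homeomorphism is \emph{generalized pseudo-Anosov} if, away from a finite invariant set $\Sigma$, it preserves two transverse measured foliations, multiplying their measures by $\lambda$ and $1/\lambda$ for some $\lambda>1$. The measures must be equivalent to Lebesgue measure on transversals. The singularities must be pronged, and $\Sigma$ must be their set of accumulation points. The map is pseudo-Anosov when $\Sigma$ is empty.

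The following classical results will be used.
\begin{enumerate}[(C1)]
\item (Koebe; see \cite{AS}.) A connected Riemann surface which is separated by each of its Jordan curves is conformally equivalent to a domain in the Riemann sphere.
\item (See \cite{St}.) An integrable holomorphic quadratic differential on a punctured disk has at worst a simple pole at the puncture. At a point of order $k-2$, the horizontal and vertical foliations of a quadratic differential have $k$ prongs. A non-zero meromorphic quadratic differential on the sphere has four more poles than zeros, counted with multiplicity.
\item (See \cite{LV}.) A homeomorphism of the sphere which is $L$-quasiconformal off a countable compact set is $L$-quasiconformal.
\end{enumerate}

\section{Tent maps and symbolic dynamics}\label{sec:tent}

\subsection{Tent maps}

Let $I=[0,1/2]$ and $\sqrt2<\lambda\le2$, and set
\[
\omega=1-\lambda/2,\qquad p=1-1/\lambda,\qquad c=p/2 .
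\]
The \emph{tent map} of slope $\lambda$ is the map $f(x)=\|\lambda x+\omega\|$ of $I$. It has turning point $c$, and satisfies $f(c)=1/2$, $f(1/2)=0$ and $f(0)=f(p)=\omega$. The condition $\lambda>\sqrt2$ says that $\omega<p$. It is well known to imply that every non-trivial subinterval has an iterate equal to $I$ \cite{BB}.

Throughout the paper, \emph{the orbit $C=\{f^k(c):k\ge0\}$ is assumed to be finite}.

The \emph{itinerary} $\iota(x)$ is the sequence whose $j$th symbol ($j\ge0$) is $0$ if $f^j(x)<c$ and $1$ otherwise. The \emph{kneading sequence} is $s=\iota(1/2)$. The sequences which arise in this way form the set called $\MIA$ in \cite{dCH1}: a unimodal Markov map with irreducible and aperiodic transition matrix acquires constant slope when its intervals are given their Perron--Frobenius lengths, and a tent map has such a matrix exactly when its slope exceeds $\sqrt2$.

A word is \emph{even} or \emph{odd} according to its number of $1$s. In the \emph{unimodal order} $\prec$, the smaller of two sequences is the one whose initial word, up to and including the first disagreement, is even. Prefixing an even word preserves this order. Since $f$ expands each of its two laps, $\iota$ is strictly increasing.

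\subsection{Height}

Let $q=m/n\in(0,1/2)$ be in lowest terms. Let $c_q$ be the word whose $j$th symbol, for $0\le j\le n$, is $1$ exactly when the open interval $((j-1)q,(j+1)q)$ contains an integer. It is a palindrome containing $2m$ ones, and can be written $c_q=w_q01=10\hw_q$, where $\hw_q$ is the reverse of the odd word $w_q$. Define
\[
\lhe(q)=(w_q1)^\infty,\qquad \NBT(q)=(c_q1)^\infty,\qquad \rhe(q)=c_q(1\hw_q)^\infty .
\]
Directly from the definition,
\begin{equation}\label{eq:lhe}
\lhe(q)_j=\fl{(j+1)q}-\fl{(j-1)q}\qquad(j\ge0).
\end{equation}
By a theorem of Hall \cite{Ha}, $s$ has \emph{height} $q$ if and only if $\lhe(q)\preceq s\preceq\rhe(q)$, and has height $0$ if and only if $s=10^\infty$, that is, $\lambda=2$. This may be taken as the definition of height, and nothing else about it is used.

\section{The outside dynamics}\label{sec:outside}

Define $\Theta\colon\R\to\R$ by $\Theta(t)=\omega+\min(\lambda t,1)$ for $0\le t\le1$, and $\Theta(t+1)=\Theta(t)+1$. The \emph{outside map} is the induced continuous monotone map $\theta\colon\T\to\T$. Let $\gamma=(1/\lambda,1)\subset\T$, an open arc with midpoint $\hat c=1-c$. Then $\theta$ collapses $\bg$ to $\omega$, maps $\T\setminus\bg$ homeomorphically onto $\T\setminus\{\omega\}$, and satisfies
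\[
\|\theta(t)\|=f(\|t\|)\qquad(t\notin\gamma).
\]
Let $\Xi$ be the union of the periodic orbits of $\theta$ which avoid $\gamma$.

Like any non-decreasing lift of a degree one map, $\Theta$ has a rotation number $q$, with the following properties \cite{ALM}. There is a periodic point only if $q=m/n$ is rational, and then every periodic point has period $n$ and satisfies $\Theta^n(t)=t+m$. For $k\ge1$ with $kq\notin\Z$, and for all $t$,
\begin{equation}\label{eq:rot}
\fl{kq}<\Theta^k(t)-t<\fl{kq}+1 .
\end{equation}

\begin{lemma}\label{lem:outside}
Let $\lambda<2$. The rotation number of $\Theta$ is a rational $q=m/n\in(0,1/2)$, and is the height of $s$. Moreover:
\begin{enumerate}[\rm a)]
\item The point $\omega$ is periodic under $\theta$, and its orbit meets $\bg$ in a single point $v$. This point is $0$, $\hat c$, or $1/\lambda$ if and only if $s$ is $\lhe(q)$, $\NBT(q)$, or $\rhe(q)$ respectively.
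\item Each orbit in $\Xi$ has period $n\ge3$, and lies over the $f$-orbit of a point with itinerary $\lhe(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the orbit of $\omega$ avoided $\bg$, it would lie over $C$, and $\theta$ would be injective on it. It would then be periodic, which is absurd since $\theta^{-1}(\omega)=\bg$. So it meets $\bg$. Hence $\omega$ is periodic, $q=m/n$ is rational, and the only point of the orbit in $\bg$ is the predecessor $v$ of $\omega$.

Write $u_k=\Theta^k(0)$, so that $u_1=\omega$. Modulo $1$, the points $u_0,\dots,u_{n-1}$ lie outside $\gamma$, and $u_n=v$. Since $\Theta(u_n)=\omega+m$,
\[
u_n=m-x,\qquad\text{where } x=f^n(0)\in[0,p].
\]
Now $q>0$ because $\Theta(t)>t$ for all $t$. The inequality $(\lambda-1)(\lambda^2-2)>0$ rearranges to $u_2=(1+\lambda)\omega<1/\lambda$. This gives $q\le1/2$, and excludes $q=1/2$, which would require $u_2\ge1-p=1/\lambda$.

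For $t\in[0,1/\lambda]$, one has $\|t\|\ge c$ if and only if $t\ge c$. Also $\Theta^2(t)$ lies in $[0,1)$ if $t<c$, and in $[1,2)$ otherwise. Therefore
\begin{equation}\label{eq:symbol}
\iota(\|t\|)_0=\fl{\Theta^2(t)}-\fl{t}\qquad(t\notin\gamma+\Z).
\end{equation}
In particular $s_j=\fl{u_{j+1}}-\fl{u_{j-1}}$ for $1\le j\le n$. By \eqref{eq:rot}, $\fl{u_k}=\fl{kq}$ for $0\le k\le n+1$, except that $\fl{u_n}=m-1$ when $x>0$. Comparison with \eqref{eq:lhe} gives
\[
s=\lhe(q)\quad\text{if }x=0,\qquad\qquad s=c_q\,\iota(x)\quad\text{if }x>0 .
\]
Every sequence beginning with $c_q$ is greater than $\lhe(q)$, because $w_q$ is odd. If $x>0$, then
\[
\iota(x)\preceq\iota(p)=1\sigma^2(s)=1\hw_q\,\iota(x).
\]
As $1\hw_q$ is even, iterating this gives $\iota(x)\preceq(1\hw_q)^\infty$, with equality exactly when $x=p$. As $c_q$ is even, $s\preceq\rhe(q)$, again with equality exactly when $x=p$. Thus $s$ has height $q$. Finally, $s=\NBT(q)$ if and only if $s=c_q1s$, and since $1s=\iota(c)$ this means that $x=c$. This proves a).

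For b), let $\xi$ be the least point in $[0,1)$ of an orbit in $\Xi$. The fractional part of $\Theta^k(\xi)$ is at least $\xi$, so \eqref{eq:rot} and $\Theta^n(\xi)=\xi+m$ give $\fl{\Theta^k(\xi)}=\fl{kq}$ for all $k\ge0$. By \eqref{eq:lhe} and \eqref{eq:symbol}, $\iota(\|\xi\|)=\sigma(\lhe(q))$.
\end{proof}

\section{The flat surface}\label{sec:flat}

\subsection{The rectangles}

The transition matrix of $f$ on the components of $I\setminus C$ is irreducible and aperiodic, with leading eigenvalue $\lambda$. A positive eigenvector, scaled in any way, is a function $\rho>0$ which is constant on each component and satisfies
\[
\lambda\rho(x)=\sum_{f(x')=x}\rho(x').
\]
Let $Q$ be the \emph{disjoint} union of the rectangles $\overline J\times[0,\rho(J)]$, over all components $J$. Write $\partial_vQ$ and $\partial_hQ$ for the unions of their vertical and horizontal sides. For $x\notin f^{-1}(C)$, put
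\[
F(x,y)=\begin{cases}(f(x),\;y/\lambda)&\text{if }x<c,\\ (f(x),\;\rho(f(x))-y/\lambda)&\text{if }x>c.\end{cases}
\]

Cut $Q$ along the vertical segments over $f^{-1}(C)\setminus C$, obtaining a disjoint union $Q^v$ of closed \emph{vertical strips}. By the equation for $\rho$, their images under $F$ are \emph{horizontal strips} which tile $Q$. There are two of these in each rectangle to the right of $\omega$, separated by a horizontal cut, and one in each other rectangle. If $Q^h$ is their disjoint union, then $F\colon Q^v\to Q^h$ is a homeomorphism with derivative $\pm\operatorname{diag}(\lambda,1/\lambda)$. Each cut has two opposite \emph{banks}, regarded as open segments in $Q^v$ or $Q^h$.

A vertical side of $Q$ belongs to just one vertical strip, so $F$ induces a continuous map $F_v\colon\partial_vQ\to\partial_vQ$. Likewise $F^{-1}$ induces $F_h\colon\partial_hQ\to\partial_hQ$. Both maps send each side into a side, contracting it by $1/\lambda$. Hence
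\[
P_v=\bigcap_{k\ge0}F_v^k(\partial_vQ)\qquad\text{and}\qquad P_h=\bigcap_{k\ge0}F_h^k(\partial_hQ)
\]
are non-empty finite sets of periodic points, which attract all orbits of $F_v$ and $F_h$ respectively.

\subsection{The identifications}

\begin{defns}
Let $V_v\subset\partial_vQ$ be the closure of the union of the forward $F_v$-orbits of the corners of the horizontal strips. Let $V_h\subset\partial_hQ$ be the closure of the union of the forward $F_h$-orbits of the corners of the vertical strips. Put $V=V_v\cup V_h$. An \emph{edge} is a component of $\partial Q\setminus V$.
\end{defns}

The set $V$ is countable and compact. It contains the corners of $Q$ and the set $P_v\cup P_h$, and has no accumulation points outside $P_v\cup P_h$.

\begin{lemma}\label{lem:edges}
$F$ maps the copy of $V$ in $Q^v$ onto the copy of $V$ in $Q^h$. The vertical edges are the segments $F^k(B)$, where $k\ge1$ and $B$ is a bank of a vertical cut. The horizontal edges are the segments $F^{-k}(B)$, where $k\ge1$ and $B$ is a bank of a horizontal cut. In both cases the edge determines $k$ and $B$.
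\end{lemma}

\begin{proof}
A point of $V$ is a corner of a vertical strip, or lies in $V_v$, or lies in $F_h(V_h)$ and is not such a corner. Its image is accordingly a corner of a horizontal strip, a point of $V_v$, or a point of $V_h$. The same argument applies to $F^{-1}$, and this proves the first statement.

It follows that $F$ maps the vertical edges and the banks of vertical cuts bijectively to the vertical edges. Since $F^{-1}$ multiplies their lengths by $\lambda$, repeatedly applying it to a vertical edge must lead to a bank. The horizontal case is symmetric.
\end{proof}

\begin{defns}
The integer $k$ is the \emph{level} of the edge. If $z$ and $z'$ are opposite points on the banks of a vertical cut, then $F^k(z)$ and $F^k(z')$ are \emph{paired} for each $k\ge1$. For a horizontal cut, $F^{-k}(z)$ and $F^{-k}(z')$ are paired. Let $X$ be obtained from $Q\setminus V$ by identifying paired points.
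\end{defns}

Each edge is glued to a different edge by a map $z\mapsto\pm z+\text{const}$, where $z=x+iy$, and the gluing reverses the boundary orientation. So $X$ is a Riemann surface, on which $\varphi=dz^2$ is an integrable holomorphic quadratic differential without zeros.

The surface $X$ can equally be obtained from $Q^v\setminus V$ or from $Q^h\setminus V$, by gluing opposite banks as well as edges. By definition $F$ carries the first set of gluings to the second. It therefore induces a homeomorphism $\Phi\colon X\to X$, which is affine with derivative $\pm\operatorname{diag}(\lambda,1/\lambda)$. The interior of one rectangle has an image under a power of $\Phi$ which meets the interiors of all of them, so $X$ is connected.

\subsection{Planarity}

Map $\partial_hQ$ to $\T$ by sending the bottom and top points over $x$ to $x$ and $-x$. This map identifies the corners of $Q$ in pairs and is injective elsewhere. It will be used to regard horizontal edges as arcs of $\T$, and points of $\T$ over $C$ will also be called \emph{corners}.

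The formula for $F$ shows that it acts on $\T\setminus\bg$ as $\theta$. It maps $\gamma$, the top boundary over $(0,p)$, to the horizontal cuts, with points symmetric about $\hat c$ going to opposite banks. Thus $P_h$ projects into $\Xi$, and the horizontal pairing is as follows.
\begin{quote}
$(*)$\quad The edges of level $1$ fill $\gamma$ up to a finite set, and are paired by reflection in $\hat c$. The edges of level $k+1$, and their pairing, are the pullbacks under $\theta$ of those of level $k$.
\end{quote}

\begin{lemma}\label{lem:unlinked}
Let $A\subset\gamma$ be an open arc whose endpoints are paired, and let $j\ge0$. Then $\theta^{-j}(A)$ is an open arc whose endpoints are paired, and it contains both or neither of any two paired points of $\T$. In particular, no two pairs are linked on $\T$.
\end{lemma}

\begin{proof}
The first claim follows from $(*)$ and the monotonicity of $\theta$. Under iteration of $\theta$, two paired points first lie outside $\gamma$, then are symmetric about $\hat c$ in $\gamma$, and coincide from then on. So at every time, both or neither lie in $A$. Finally, by $(*)$, every pair is the boundary of some $\theta^{-j}(A)$.
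\end{proof}

\begin{lemma}\label{lem:planar}
Every Jordan curve in $X$ separates $X$.
\end{lemma}

\begin{proof}
A non-separating curve is crossed exactly once by some other closed curve. It is therefore enough to show that each compact set $E\subset X$ has a neighbourhood which embeds in the sphere.

Edges end in $V$, and their lengths tend to $0$ with increasing level, so $E$ meets only finitely many of them. For large $k$, then, $\Phi^{-k}(E)$ meets no vertical edge. It lies in the open subset $Z$ of $X$ which consists of the interior of $Q$ and finitely many pairs of horizontal edges.

Draw the rectangles, without their vertical sides, as parallel strips across a disk with boundary $\T$. For each of the finitely many pairs of edges, join paired points by hyperbolic geodesics in the complementary disk. By Lemma~\ref{lem:unlinked} these geodesics form disjoint bands. The union of the open strips and the bands is homeomorphic to $Z$.
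\end{proof}

\section{The complex structure}\label{sec:complex}

By Lemma~\ref{lem:planar} and (C1), $X$ can be identified with a domain in the Riemann sphere $S$. Let $K=S\setminus X$.

\begin{lemma}\label{lem:small}
$K$ is totally disconnected.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the least side length of the rectangles. For $z\in Q$, let $\delta(z)$ be the smaller of $\epsilon$ and the distance from $z$ to $V$ within its rectangle. On an edge, $\delta$ is the smaller of $\epsilon$ and the distance to the nearer endpoint. So $\delta$ descends to $X$, where it is $1$-Lipschitz in the flat metric. The sets $\{\delta\ge r\}$ are compact for $r>0$, so $\delta$ extends continuously by $0$ to $K$.

Given $k\ge1$, choose $j=O(k)$ with $\lambda^{-j}\le2^{-k}$. Apart from $O(j)$ points, $V$ is contained in $F_v^j(\partial_vQ)\cup F_h^j(\partial_hQ)$, which is a union of boundedly many segments of length $O(2^{-k})$. Hence there is a constant $M$ such that, for large $k$, the set $Y_k=\{2^{-k-1}<\delta<2^{-k}\}$ has flat area at most $Mk4^{-k}$.

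Take a M\"obius coordinate $\zeta$ on $S$ whose pole lies in $X$, and measure gradients and areas in this coordinate. For large $k$, the $Y_k$ are disjoint subsets of a fixed bounded region. The Dirichlet integral is conformally invariant, so $\iint_{Y_k}|\nabla\delta|^2\le Mk4^{-k}$.

Suppose that $K$ contains a non-trivial continuum. Then there is a band of parallel lines, of width $\ell>0$, all of which meet $K$. For large $k$, on each of these lines $\delta$ passes from $0$ to a value above $2^{-k}$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
(\ell\,2^{-k-1})^2\le\Big(\iint_{Y_k}|\nabla\delta|\Big)^2\le Mk4^{-k}\Area(Y_k).
\]
Thus $\Area(Y_k)\ge\ell^2/(4Mk)$, and the $Y_k$ have infinite total area. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:sphere}
The projection $Q\setminus V\to X$ extends to a continuous surjection $\pi\colon Q\to S$ onto the Riemann sphere, and $K=\pi(V)$ is countable. The map $\Phi$ extends to a generalized pseudo-Anosov homeomorphism of $S$, whose foliations are the horizontal and vertical foliations of the integrable quadratic differential $\varphi$. With respect to $\varphi$ it is a Teichm\"uller mapping, of quasiconformal dilatation $\lambda^2$.

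The exceptional set $\Sigma$ is the set of accumulation points of the $1$-pronged singularities, and is contained in the finite set $P=\pi(P_v\cup P_h)$. Away from $\Sigma$, $\varphi$ is meromorphic.
\end{thm}

\begin{proof}
A point of $V$ has arbitrarily small neighbourhoods in $Q$ which remain connected when $V$ is removed. The cluster set of the projection at this point is therefore a connected subset of $K$, and so is a single point by Lemma~\ref{lem:small}. This defines the continuous extension $\pi$. Its image is compact and contains the dense set $X$. So $\pi$ is onto, and $K=\pi(V)$ is countable.

A disk remains connected when a countable set is removed, so the same argument extends $\Phi$ and $\Phi^{-1}$ continuously over $K$. The extensions are mutually inverse, and $\Phi\circ\pi=\pi\circ F$ on each vertical strip. In particular $P$ is invariant. On $X$, the Beltrami coefficient of $\Phi$ is $\frac{\lambda^2-1}{\lambda^2+1}\,\overline\varphi/|\varphi|$. By (C3), $\Phi$ is $\lambda^2$-quasiconformal on $S$.

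The points of $K\setminus P$ are isolated in $K$. By (C2), $\varphi$ is meromorphic on $S\setminus P$, with only simple poles. These poles are the points of $S\setminus P$ at which the vertical foliation has exactly one prong, so $\Phi$ permutes them. Their set $\Sigma$ of accumulation points is thus an invariant subset of $P$.

A point of $P\setminus\Sigma$ has a punctured neighbourhood without poles, so by (C2) again $\varphi$ is meromorphic there, with at worst a simple pole. Hence the foliations of $\varphi$ have only isolated pronged singularities on $S\setminus\Sigma$, and these accumulate exactly on $\Sigma$. Their transverse measures $|dx|$ and $|dy|$ are scaled by $\lambda$ and $1/\lambda$, as required.
\end{proof}

By (C3), the complex structure of $S$ is the only one which agrees with the Euclidean structure on $X$.

\begin{remark}\label{rem:same}
This is the same map as in \cite{dCH1}. There the sphere is a quotient $\pi'\colon Q\to S'$ of the same rectangles (two of which are merged along $x=c$ when $c$ is not periodic). No interior point is identified with any other point, and $F$ induces a homeomorphism $\Phi'$.

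These properties determine the quotient. Since $\Phi'$ and its inverse are single valued, $\pi'$ identifies paired points, and so induces a map $h\colon X\to S'$ with $h\circ\Phi=\Phi'\circ h$. Each point of $X$ is moved into the interior of $Q$ by some power of $\Phi$. Hence $h$ is injective and misses the invariant set $\pi'(V)$. By invariance of domain, $h$ is a homeomorphism onto the complement of this countable compact set. It extends to a homeomorphism $S\to S'$ by the cluster set argument used above.
\end{remark}

\section{The one-pronged singularities}\label{sec:prongs}

\subsection{The periodic boundary points}

\begin{lemma}\label{lem:circle}
The restriction of $\pi$ to $\partial_hQ$ descends to a continuous map $\beta\colon\T\to S$.
\end{lemma}

\begin{proof}
The one-sided limits $\beta_\pm(t)$ exist everywhere, and agree except possibly at corners. It must be shown that the finite set $D=\{t:\beta_+(t)\ne\beta_-(t)\}$ is empty.

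Let $x\in C$, and let $\psi\colon K\to\R$ be locally constant. The increment of $\psi\circ\pi$ between the ends of a side of $Q$ is the sum of its increments across the edges in that side, only finitely many of which are non-zero. The edges over $x$ are paired with each other, reversing orientation. So the total increment along the vertical sides over $x$, with their boundary orientation, is zero.

If $x=0$ or $x=1/2$ there is one such side, and this says that $\psi(\beta_+(x))=\psi(\beta_-(x))$. Otherwise there are two, and it says that $\psi\circ\beta$ has opposite jumps at $x$ and $-x$. Locally constant functions separate the points of $K$. Therefore $0\notin D$ and $D=-D$.

If $t\notin\bg$ then $\beta_\pm(\theta(t))=\Phi(\beta_\pm(t))$. Also
\[
\beta_+(\omega)=\Phi(\beta_+(0)),\qquad \beta_-(\omega)=\Phi(\beta_-(1/\lambda)),\qquad \beta_-(0)=\beta_+(1/\lambda),
\]
the last by $(*)$. So $\omega$ can only lie in $D$ if $0$ or $1/\lambda$ does. Hence $D\subset\theta(D\setminus\gamma)$, and since $D$ is finite, $D\cap\gamma=\emptyset$ and $\theta(D)=D$.

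Because $D$ is symmetric and omits $0$, it follows that $\{\|t\|:t\in D\}$ is an $f$-invariant subset of $[p,1/2]$. But $f([p,1/2])=[0,\omega]$ and $\omega<p$. So $D$ is empty.
\end{proof}

By continuity, $\Phi\circ\beta=\beta\circ\theta$ on $\T\setminus\gamma$.

The sets $\Phi^{-k}(\beta(\T))=\pi(F_h^k(\partial_hQ))$ form a decreasing sequence of continua, with finite intersection $\pi(P_h)$. This intersection is therefore a single fixed point. It is the \emph{point at infinity}, denoted $\infty$, and it attracts $\beta(\T)$ under $\Phi^{-1}$.

Similarly, by Lemma~\ref{lem:circle}, the image $\Gamma_x$ of the vertical sides over $x\in C$ is connected, and $\Phi(\Gamma_x)\subset\Gamma_{f(x)}$. If $x$ has period $l$, then $\bigcap_k\Phi^{kl}(\Gamma_x)$ is connected and finite, and so is a point. Since $C$ contains just one periodic orbit of $f$,
\[
O=\pi(P_v)=\bigcap_{k\ge0}\Phi^k(\pi(\partial_vQ))
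\]
is a single periodic orbit of $\Phi$, which attracts $\pi(\partial_vQ)$. It is the \emph{periodic orbit determined by $s$}. Thus $P=O\cup\{\infty\}$.

\begin{lemma}\label{lem:separate}
$O=\{\infty\}$ if and only if $\Xi$ contains a corner.
\end{lemma}

\begin{proof}
If $t\in\Xi$ is a corner, then $\beta(t)$ is a periodic point lying in both $\beta(\T)$ and $\pi(\partial_vQ)$. So it is equal to $\infty$ and belongs to $O$.

Suppose that $\Xi$ contains no corner. The $\theta$-orbit of a corner consists of corners up to and including its first entry into $\gamma$. It must enter $\gamma$, since otherwise it would be finite and would land in $\Xi$. Choose $A$ as in Lemma~\ref{lem:unlinked}, large enough to contain all the corners in $\gamma$. Then for large $k$ the set
\[
W=\T\setminus\bigcup_{0\le j<k}\theta^{-j}(A)
\]
contains no corner. It is a finite union of closed arcs with endpoints in edges. It contains $\Xi$, and contains both or neither of any two paired points.

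Let $U\subset Q$ be the union of thin closed rectangles standing on the arcs of $W$, so that $U\cap\partial Q=W$. The frontier of $U$ in $Q$ is disjoint from $V$. The indicator function of $U$ therefore descends to $X$, and is locally constant outside a compact subset of $X$. It is consequently constant on $\Delta\setminus K$, where $\Delta$ is a small disk about $\infty$. But it equals $1$ near $P_h$ and $0$ near $P_v$. Hence $\infty\notin\pi(P_v)$.
\end{proof}

\subsection{Folds}

\begin{defn}
A point $t\in\T$ is a \emph{fold} if there is an edge ending at $t$ on each side of it, and these two edges are paired with each other.
\end{defn}

By $(*)$, the only fold in $\bg$ is $\hat c$, and a point $t\notin\bg$ is a fold if and only if $\theta(t)$ is one. So the folds are $\hat c$ and its successive preimages, this list ending if it reaches $\omega$. Their images under $\beta$ lie on the $\Phi$-orbit of $\beta(\hat c)$, and there are finitely many folds if and only if $\hat c$ lies on the forward $\theta$-orbit of $\omega$.

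Prongs will be counted using the following observation. Let $w\in K\setminus\Sigma$. Each point of $\pi^{-1}(w)$ in the interior of a horizontal side is the end of a vertical segment in its rectangle, and different points give different vertical prongs at $w$.

\begin{lemma}\label{lem:folds}
The folds which are not corners are mapped by $\beta$ to distinct poles of $\varphi$. Conversely, if $w\notin P$ is a pole, then $w$ is not periodic, and $\Phi^{-k}(w)$ is the image of a fold for all large $k$.
\end{lemma}

\begin{proof}
On a small half-disk about a fold which is not a corner, the only identification made by $\pi$ is to fold the diameter in half. By invariance of domain the image is a neighbourhood of the image of the fold, which is therefore $1$-pronged. By the observation, two such folds cannot have the same image.

Let $w\notin P$ be a pole. Since $w\notin O$, the pole $\Phi^{-k}(w)$ lies outside $\pi(\partial_vQ)$ for all large $k$. Its preimage then consists of isolated points of $V$ in the interiors of horizontal sides. By the observation there is only one such point, $t$. The partners of the two edges at $t$ must also end in the preimage, so these edges are paired with each other and $t$ is a fold. In particular $\Phi^{-k}(w)\to\infty\ne w$, so $w$ is not periodic.
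\end{proof}

\begin{thm}\label{thm:prongs}
$\Phi$ has exactly one orbit of $1$-pronged singularities. If $\lambda=2$, this orbit is homoclinic to $\infty$. If $\lambda<2$ and $s$ has height $q$, then the orbit
\begin{enumerate}[\rm i)]
\item is finite if and only if $s=\NBT(q)$, in which case it is $O$ and $\Phi$ is pseudo-Anosov;
\item is homoclinic to $\infty$ if and only if $\sigma^k(s)=\lhe(q)$ for some $k\ge0$;
\item in all remaining cases is backward asymptotic to $\infty$ and forward asymptotic to the periodic orbit $O$, which does not contain $\infty$.
\end{enumerate}
The condition in {\rm ii)} holds for $s=\lhe(q)$ and for $s=\rhe(q)$, and for no periodic $s$ other than $\lhe(q)$.
\end{thm}

\begin{proof}
Suppose first that $s=\NBT(q)$. By Lemma~\ref{lem:outside}~a) there are finitely many folds, so by Lemma~\ref{lem:folds} there are no poles outside $P$. Hence $\Sigma$ is empty, and $\Phi$ is pseudo-Anosov. By (C2) there are at least four poles, all simple. It follows that $O\ne\{\infty\}$, and that $O$ consists of poles. By Lemmas~\ref{lem:separate} and~\ref{lem:outside}~b), $P_h$ contains at least three points and no corners, so $\infty$ has at least three prongs. Thus $O$ is the set of all poles.

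In every other case, $\hat c$ is not on the forward orbit of $\omega$. This follows from Lemma~\ref{lem:outside}~a) when $\lambda<2$, and from $\theta(\omega)=\omega=0$ when $\lambda=2$. So there are infinitely many folds. By Lemma~\ref{lem:folds}, the orbit of $\beta(\hat c)$ is infinite, consists of poles, and contains every pole outside $P$.

As $\hat c$ is a corner, $\beta(\hat c)$ lies in both $\beta(\T)$ and $\pi(\partial_vQ)$. Its orbit is therefore backward asymptotic to $\infty$ and forward asymptotic to $O$. Hence $\Sigma=P$, and there are no other $1$-pronged singularities.

By Lemma~\ref{lem:separate}, the orbit is homoclinic to $\infty$ exactly when $\Xi$ contains a corner. If $\lambda=2$, it contains the corner $0$. If $\lambda<2$, recall that $\Xi$ is non-empty and that $\iota$ is injective. By Lemma~\ref{lem:outside}~b), $\Xi$ contains a corner if and only if $C$ contains a periodic point with itinerary $\lhe(q)$, that is, if and only if some shift of $s$ is $\lhe(q)$.

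It remains to prove the last sentence. If $s$ is $\lhe(q)$ or $\rhe(q)$, then the corner $\omega$ lies in $\Xi$ by Lemma~\ref{lem:outside}~a). If $s$ is periodic, then $C$ is a single periodic orbit containing $0$. In this case, if $\Xi$ contains a corner then it contains $0$, so that $v=0$ and $s=\lhe(q)$.
\end{proof}

\begin{example}\label{ex:exception}
Let $\lambda=1.7308\ldots$ be the largest real root of
\[
\lambda^6-\lambda^5-\lambda^4-2\lambda^3+2\lambda^2+2=0,
\]
an equation which expresses that $f^6(0)=f^3(0)$. To three decimal places, the critical orbit is
\[
c=0.211\mapsto0.5\mapsto0\mapsto0.135\mapsto0.367\mapsto0.229\mapsto0.468\mapsto0.055\mapsto0.229,
\]
so $s=1001(110)^\infty$. This lies strictly between $\lhe(1/3)=(101)^\infty$ and $\rhe(1/3)=1001(101)^\infty$, yet $\sigma^5(s)=\lhe(1/3)$.

The bottom points over $0.055$ and $0.229$ and the top point over $0.468$ form a periodic orbit of $\theta$ outside $\gamma$, which is collapsed to $\infty$. These points are also ends of the vertical sides which carry the forward orbit of the $1$-pronged singularity. That orbit is therefore homoclinic to $\infty$, although $s$ is not an endpoint of its height interval. By Remark~\ref{rem:same}, the ``only if'' in Theorem 19~i) of \cite{dCH1} has to be replaced by Theorem~\ref{thm:prongs}~ii).
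\end{example}

\end{document}
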